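# Self-Interference and the Formation of Lasing Spots in Diffusive Random Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse a random laser slab in which the self-consistent theory of localization, with a position-dependent diffusion coefficient, is coupled to the laser rate equations. For any strength of the self-interference, causality excludes laterally uniform lasing above a finite pump rate. Near threshold and for large sheet conductance we reduce the three-dimensional problem, with an error bound, to one equation in the plane, and obtain the intensity response in closed form. It is not a diffusion pole, but peaks at a finite wavenumber. The corresponding spot size falls with the pump rate and saturates at $\sqrt{8/3}\,k\ell^{1/2}d^{3/2}$, where $k$ is the wavenumber of the light, $\ell$ the mean free path and $d$ the thickness. If gain saturation is weaker than an explicit critical value, the correlation length diverges. We prove that the full equations then have hexagonal lattices of lasing spots as stationary solutions, and that isolated spots exist below threshold. Without self-interference no spot solution exists.

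## 1. Introduction

In a random laser, multiple scattering takes over the role of the mirrors and keeps the light in the amplifying medium [1]. Experiments on semiconductor powders show that the emission of a homogeneously pumped sample comes from confined spots, which shrink as the pump rate grows [2]. Lasing in disordered media has been described by rare random resonators [3], by multimode wave calculations for individual samples [4], and by diffusion models [5]. How an averaged transport theory can produce spots is less clear.

Frank, Lubatsch and Kroha [6] coupled diffusion in a slab to the rate equations of a four-level laser. They extracted a depth-dependent correlation length $\xi$ from a diffusion pole, identified it with the spot size, and found the law $\xi=\xi(\infty)+\alpha/\sqrt{\gamma_P}$ for its dependence on the pump rate $\gamma_P$. They left the inclusion of self-interference (Cooperon) contributions in the lasing state as an open problem. It was later treated numerically, including Mie resonances, in Refs. [7,8]. In these slab calculations the state is laterally uniform and the response is represented by a single pole, so the spot is an interpretation of a decay length. It is also known that gain modifies, and can enhance, interference corrections [9]. To our knowledge, neither the full wavenumber dependence of the self-consistent response nor a solution that contains spots has been obtained.

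Here we derive both, using the position-dependent form [10] of the Vollhardt–Wölfle theory [11]. Section 2 introduces the equations and shows that a uniform lasing state cannot persist at strong pumping. Section 3 reduces the theory near threshold to a planar equation. Section 4 gives the correlation length and the spot size, and section 5 constructs the spot solutions. Section 6 contains the conclusions and the limits of the model.

## 2. Transport Theory with Self-Interference and Causality

We measure lengths in units of $d$, the diffusion coefficient $D$ in units of its bare value $D_0$, and the gain in units of $D_0/d^2$. Points of the slab $S=\mathbb R^2\times(0,1)$ are written $r=(x,z)$. For a photon number $n$, the stationary inversion of Ref. [6] is $n_2=\gamma_P/[\gamma_P+\gamma_{nr}+\gamma_{21}(n+1)]$, where $\gamma_{21}$ and $\gamma_{nr}$ are the radiative and non-radiative decay rates. The gain $\gamma_{21}n_2$ is therefore
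$$
g=\frac{p}{1+\beta n},\qquad \beta=\frac{\gamma_{21}}{\gamma_P+\gamma_{nr}+\gamma_{21}}\le1,\qquad p=\beta P,\qquad P=\frac{\gamma_Pd^2}{D_0}. \tag{1}
$$
With stimulated and spontaneous emission and open surfaces, the photon number obeys
$$
Hn=g,\qquad H=-\nabla\cdot D(r)\nabla-g(r),\qquad n|_{z=0,1}=0 . \tag{2}
$$
Self-interference lowers $D$ according to the return probability [10],
$$
\frac1{D(r)}=1+aK(r),\qquad K(r)=4\pi\langle\chi_r,H^{-1}\chi_r\rangle,\qquad a=\frac{3}{2k^2\ell d}. \tag{3}
$$
Here $\chi_r$ is the delta function at $r$ with lateral wavenumbers restricted to $|Q|<Q_m\sim d/\ell$, which is the usual cutoff. Gain enters the Cooperon $H^{-1}$ as absorption does in Ref. [12], with the opposite sign. The parameter $a$ is proportional to the inverse sheet conductance, and $a=0$ gives the diffusion equation of Ref. [6].

A *stationary state* is a bounded, continuous weak solution of Eqs. (1)–(3) with $n\ge0$ and $\inf D>0$, for which the spectrum of $H$ on $L^2(S)$ has a positive lower bound. The last condition expresses causality: the singularities of $(-i\Omega+H)^{-1}$ lie in the lower half-plane. It implies $D\le1$.

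For $a=0$ there are no spots, by the standard uniqueness argument for saturable growth (cf. Ref. [13]). The difference $v=\tilde n-n$ of two states satisfies $Hv=(\tilde g-g)(\tilde n+1)$, whose sign is opposite to that of $v$. Testing with $\zeta^2v$, where $\zeta=e^{-\alpha|x|}$, gives $\langle\zeta v,H\zeta v\rangle\le\alpha^2\|\zeta v\|^2$. For small $\alpha$ this forces $v=0$. Every state thus equals its lateral translates.

Now let $a>0$ and consider a laterally uniform state. Expand in the Dirichlet modes $-(D\varphi_i')'-g\varphi_i=\mu_iD\varphi_i$, with $\int D\varphi_i^2dz=1$ and $0<\mu_1<\mu_2<\dots$. At lateral wavenumber $Q$ the propagator is $\sum_i\varphi_i(z)\varphi_i(z')/(\mu_i+Q^2)$, so its decay length is $\xi_0=\mu_1^{-1/2}$ at every depth. Integrating $1-D=aDK$ over $z$ gives the exact sum rule
$$
1-\int_0^1D\,dz=a\sum_i\ln\left(1+\frac{Q_m^2}{\mu_i}\right). \tag{4}
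$$
Hence $\xi_0^2<(e^{1/a}-1)/Q_m^2$, whatever the gain profile.

Pumping gives a bound in the other direction. Suppose $\sigma=1-\pi^2/p>0$, and put $\phi=\sqrt2\sin\pi z$. The emission density $F=g(n+1)$ satisfies $0<F\le P$, and the current $j=Dn'$ obeys $j'=-F$. Causality gives $\int g\phi^2\le\int D\phi'^2\le\pi^2$. Since $gn=(p-g)/\beta$, the output $I=\int F=j(0)-j(1)$ satisfies
$$
2I\ge\int F\phi^2\,dz\ge\sigma P .
$$
After reflecting the slab if necessary, $j_0=j(0)$ lies in $[I/2,I]$. Then $z_0=j_0/P$ lies in $[\sigma/4,1]$, and $n'\ge j\ge j_0(1-z/z_0)$ on $[0,z_0]$. The Cauchy–Schwarz inequality, applied to $\sqrt j=\sqrt{Dn^2}\sqrt{n'/n^2}$, yields
$$
\int_0^1 Dn^2dz\ \ge\ n(z_0/3)\Big(\int_{z_0/3}^{z_0}\sqrt j\,dz\Big)^2\ \ge\ \frac{5j_0z_0}{18}\cdot\frac{32j_0z_0^2}{243}\ >\ \frac{j_0^2z_0^3}{28}.
$$
The variational principle gives $\mu_1\int Dn^2\le\int gn\le2j_0$. Combining the bounds,
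$$
\frac{P}{56}\Big(\frac\sigma4\Big)^4\ \le\ \xi_0^2\ <\ \frac{e^{1/a}-1}{Q_m^2}. \tag{5}
$$
The right side is the squared localization length that the same theory assigns to a two-dimensional film. As $\gamma_P\to\infty$, $p$ tends to $\gamma_{21}d^2/D_0$. Therefore, *if the slab can exceed the Letokhov threshold, $\gamma_{21}d^2/D_0>\pi^2$, then for every $a>0$ no laterally uniform stationary state exists above a finite pump rate.* For small $a$ this bound on the pump rate is exponentially large. Interference can, however, break the uniformity already at threshold, as we show next.

## 3. Transport Theory near the Laser Threshold

We take $a\to0$ at fixed $Q_m$ and introduce the slow coordinate $X=\varepsilon x$, where
$$
\varepsilon^2=a\int_0^1\phi^2\phi'^2dz=\frac{\pi^2a}2 .
$$
For a bounded continuous function $V(X)$ put $G_V=(-\Delta_X+V)^{-1}$. With $v=V-1$ and $\tau_V=v-vG_Vv$ we have $G_V=G_1-G_1\tau_VG_1$. The planar intensity and the subtracted return probability are
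$$
N[V]=G_V1,\qquad W[V](X)=4\pi(G_V-G_1)(X,X)=-4\pi\langle G_1\delta_X,\tau_VG_1\delta_X\rangle .
$$
The last expression is finite because $G_1\delta_X\in L^2(\mathbb R^2)$.

Let $Au=\int\phi u\,dz$ and $H_V=-\nabla^2-\pi^2+\varepsilon^2A^*VA$. Evaluating $K$ with $H_1$ in place of $H$ gives a function $K_1(z)=\phi^2\ln\varepsilon^{-2}+O(1)$. We parametrize pump and saturation by
$$
p=\pi^2-a\int_0^1K_1\phi'^2dz+\varepsilon^2t,\qquad B=\frac{128\,\beta}{3\pi^2a^2}. \tag{6}
$$
The threshold region thus lies below the Letokhov value by the relative amount $\frac a2\ln\frac1a+O(a)$. At fixed $\gamma_{21}d^2/D_0>\pi^2$, the relative change of $\beta$ across this region vanishes with $a$. So $t$ measures the pump rate and $B$ is a constant of the sample. The limiting theory will be
$$
\mathcal F[V]\equiv V+t-BN[V]+W[V]=0 . \tag{7}
$$
Here $V$ is the local net loss rate. Saturation raises it and self-interference lowers it.

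The precise statement is as follows. Fix $t$, $B>0$ and $c>0$. Let $\Sigma$ be the set of real solutions of Eq. (7) with $|V|\le1/c$ and $-\Delta+V\ge c$. Let $\Sigma_\rho$ be its $\rho$-neighbourhood among complex bounded continuous functions, in the supremum norm, and put $\delta_a=a^{1/4}\ln(1/a)$.

*There is $\rho>0$ such that, for all small $a$, there is an analytic map $R_a$ on $\Sigma_\rho$, of size $O(\delta_a)$ together with its derivative, for which every real solution of*
$$
\mathcal F[V]=R_a[V] \tag{8}
$$
*yields a stationary state of Eqs. (1)–(3) with*
$$
n(x,z)=\frac{8}{\pi a}\Big(N[V](\varepsilon x)\sin\pi z+O(\delta_a)\Big). \tag{9}
$$
*The state is non-uniform if $V$ is not constant. The map $R_a$ preserves reality, commutes with translations and rotations, and is continuous under locally uniform convergence.*

To prove this, write $K=K_1+\kappa$ and $n=2\sqrt2\,\pi\varepsilon^{-2}m$. The unknown $U=(\kappa,m)$ ranges over a large fixed ball of complex bounded continuous functions on $\bar S$. Define
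$$
\mathcal V(U)=-t+\mathcal LU,\qquad \mathcal LU=B\,\frac{\int m\phi^2dz}{\int\phi^3dz}-\frac{\int\kappa\phi'^2dz}{\int\phi^2\phi'^2dz},
$$
and restrict $U$ so that $V=\mathcal V(U)\in\Sigma_{\rho_1}$, with $\rho_1$ small. Each $U$ determines $D$ and $g$, and hence
$$
H=-\nabla^2-\pi^2+J^*MJ,\qquad Ju=(u,\partial_zu,\nabla_xu),\qquad M=\mathrm{diag}(\pi^2-g,D-1,D-1,D-1).
$$
Put $\eta=\varepsilon^2\ln(1/\varepsilon)$ and $\Psi=(\phi,\phi',0,0)$. Expanding Eqs. (1) and (3), with $\int\phi^3=8\sqrt2/(3\pi)$, gives
$$
M=O(\eta),\qquad \int_0^1\Psi\cdot M\Psi\,dz=\varepsilon^2V+O(\eta^2). \tag{10}
$$

We first invert $H$. We use the weighted norms $\|e^{\alpha\cdot X}u\|_{L^s(S)}$ with $s=4/3,\,2,\,4$ and sufficiently small $\alpha\in\mathbb R^2$. Three bounds hold in these norms, uniformly in $\varepsilon$ and $\alpha$.

- $G_1^{1/2}$ is bounded, being a convolution with an integrable, exponentially decaying kernel.
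- $G_V$ is bounded. For $V\in\Sigma$ this follows from the standard estimate $|G_V(X,X')|\le C(1+|\ln|X-X'||)e^{-|X-X'|/C}$ [14]. A Neumann series extends the bound to $\Sigma_{\rho_1}$.
- $JH_1^{-1/2}=\varepsilon^{-1}\Psi G_1^{1/2}A+O(1)$.

For the third bound, extend functions oddly in $z$ and let $\zeta=(Q+i\varepsilon\alpha,\pi l)$ be the shifted wave vector, $l\in\mathbb Z$. On the modes $|l|\ge2$ the remainder has the symbol $(1,i\zeta)/\sqrt{\zeta^2-\pi^2}$. On the lowest mode its symbol is $i(Q+i\varepsilon\alpha)/\sqrt{(Q+i\varepsilon\alpha)^2+\varepsilon^2}$. Cut off the first symbol smoothly for real wave vectors shorter than $2\pi$. Then in both cases the derivatives of order $\nu$ are uniformly bounded by a constant times the $(-\nu)$th power of the respective wave vector. By Mikhlin's theorem such symbols are bounded on $L^s$ for $1<s<\infty$, and by transference the same holds when $z$ is periodic [15].

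The third bound, its adjoint and Eq. (10) give, for $s=2,4$,
$$
H_1^{-1/2}HH_1^{-1/2}=H_1^{-1/2}H_VH_1^{-1/2}+O(\eta/\varepsilon).
$$
The first term on the right has the bounded inverse $1-A^*G_1^{1/2}\tau_VG_1^{1/2}A$. Therefore
$$
H^{-1}=H_V^{-1}+H_1^{-1/2}\,O(\eta/\varepsilon)\,H_1^{-1/2}. \tag{11}
$$
For real $U$ the same comparison shows that $H$ is strictly positive. Then $H^{-1}$ preserves positivity, as one sees by testing the equation with the negative part of its solution.

Next we compute the new values of $K$ and $n$ produced by this $H$. The error in Eq. (11) contributes $O(K_1\eta/\varepsilon)=O(\varepsilon\ln^2\varepsilon)$ to $K$. The term $H_V^{-1}$ contributes $K_1+\phi^2W[V]$, except that $\delta_X$ is cut off at wavenumber $Q_m/\varepsilon$. The cutoff changes $G_1\delta_X$ by $O(\varepsilon)$ in $L^2$.

For $H^{-1}g$, split $g$ into pieces supported over unit squares in $X$. Each has $L^4(S)$ norm $O(\varepsilon^{-1/2})$. The operator $H_1^{-1/2}$ maps $L^4$ into $W^{1,4}\subset L^\infty$ with norm $O(1/\varepsilon)$. Choose $\alpha$ pointing from the square to the point of observation. The error from each piece is then $O(\varepsilon^{-3/2}\ln\varepsilon^{-1})$ times a factor that decays exponentially with the distance in $X$, so these errors can be summed. In the same way, the higher modes contribute $O(\varepsilon^{-1/2})$ to $H_V^{-1}g$. The lowest mode gives $\varepsilon^{-2}\phi\,G_VAg$, with $Ag=2\sqrt2\,\pi+O(\eta)$.

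Equations (1)–(3) have thus become the fixed-point problem
$$
U=\Phi(\mathcal V(U))+\mathcal R_a(U),\qquad \Phi(V)=(\phi^2W[V],\,\phi N[V]),\qquad \mathcal R_a=O(\delta_a).
$$
The remainder is analytic. By Cauchy's estimate its derivative is also $O(\delta_a)$ on a slightly smaller domain. For $V\in\Sigma_\rho$ with $\rho\ll\rho_1$, the point $\Phi(V)$ lies well inside that domain, since $\mathcal V(\Phi(V))=V-\mathcal F[V]$. Hence $U=\Phi(V)+\mathcal R_a(U)$ is solved by contraction, giving $U_a(V)$. The remaining condition $V=\mathcal V(U_a(V))$ is Eq. (8), with $R_a[V]=\mathcal L\mathcal R_a(U_a(V))$, and Eq. (9) follows.

All steps respect reality and the motions of the plane. Continuity under locally uniform convergence follows for $\Phi$ and $\mathcal R_a$ from the resolvent identity and dominated convergence. It passes to $U_a$ because the contraction converges uniformly. This completes the proof.

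## 4. Correlation Length and Spot Size

For constant $V=\lambda>0$ we have $N=1/\lambda$ and $W=-\ln\lambda$. The laser characteristic is therefore
$$
t=\frac B\lambda-\lambda+\ln\lambda,\qquad \frac{dt}{d\lambda}=-\frac{\lambda^2-\lambda+B}{\lambda^2}. \tag{12}
$$
By Eq. (8), each simple root continues to a uniform state of the slab for small $a$. For $B>1/4$ the intensity rises smoothly with the pump rate. For $B<1/4$ the characteristic is S-shaped, and three uniform states coexist in an interval of pump rates.

Now modulate the pump by $\delta t\,e^{iq\cdot X}$ and let both the gain and the diffusion coefficient respond. To first order,
$$
\delta N=-\frac{\delta V}{\lambda(\lambda+q^2)},\qquad
\delta W=-\int\frac{d^2q'}{\pi}\frac{\delta V}{(\lambda+q'^2)(\lambda+|q+q'|^2)}=-\int_0^1\frac{\delta V\,du}{\lambda+u(1-u)q^2}.
$$
The derivative of $\mathcal F$ is thus the Fourier multiplier $\mathcal E(q)=\mathcal D(q)/[\lambda(\lambda+q^2)]$, and the intensity response is
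$$
\frac{\delta N}{\delta t}=\frac1{\mathcal D(q)},\qquad \mathcal D(q)=B+\lambda^2(1+y)-\lambda f(y),\qquad y=\frac{q^2}\lambda, \tag{13}
$$
$$
f(y)=\int_0^1\frac{(1+y)\,du}{1+u(1-u)y}=\frac{w(2\cosh w-1)}{\sinh w},\qquad y=2\cosh w-2 .
$$
The estimates of section 3 also hold, analytically, for a function $t(X)$ close to a constant. So whenever $\mathcal D>0$ for all $q$, Eq. (13) is the $a\to0$ limit of the response of the full slab. Without the interference term $f$ it would be a diffusion pole.

The integral shows that $f$ is strictly concave and that $f'$ falls from $5/6$ to $0$. Thus $\mathcal D$ has a single minimum, at $q=q_*$. We have $q_*=0$ for $\lambda\ge5/6$. At higher intensity the minimum is fixed by $\lambda=f'(y)$, which gives
$$
q_*^2=yf'(y)=2+\frac{w\coth w-2w/\sinh w-3}{\cosh w+1}. \tag{14}
$$
The parameter $w$ grows with the intensity, and the numerator increases with $w$ from the value $-4$. Hence $q_*^2$ rises monotonically from $0$ until it reaches $2$. From then on $0\le q_*^2-2\le2(w-3)e^{-w}\le2e^{-4}$, and $q_*^2\to2$.

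We define the spot size as the wavelength of strongest response, $R_s=2\pi d/(\varepsilon q_*)$. *With growing intensity, $R_s$ decreases monotonically from infinity to*
$$
R_\infty=\frac{2d}{\sqrt a}=\sqrt{\frac83}\;k\,\ell^{1/2}d^{3/2}. \tag{15}
$$
*It then stays within one percent of this value and converges to it.* The result does not depend on the depth, the atomic rates or the cutoff. The peak exists for every $B$, although it is shallow when $B$ is large.

The minimum of $\mathcal D$ equals $B-b(\lambda)$, where
$$
b(\lambda)=\max_{y\ge0}\,[\lambda f(y)-\lambda^2(1+y)] .
$$
For $\lambda\ge5/6$, $b=\lambda-\lambda^2$ is decreasing. As $\lambda\to0$, $b\to0$, because $f$ grows only logarithmically. For $\lambda<5/6$ we have $b'=f-2(1+y)f'$. Its sign is opposite to that of the derivative of $f^2/(1+y)$, and hence opposite to that of
$$
Z(w)=\frac{(2C-1)\sinh w}{C^2-C+1}-w,\qquad Z'(w)=\frac{(C-1)(2-C)(C+1)^2}{(C^2-C+1)^2},\qquad C=\cosh w .
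$$
The function $Z$ starts at zero, rises, and then falls to $-\infty$. It has exactly one positive zero, $w_c\approx2.09$. Consequently $b$ has a single maximum,
$$
B_c=\frac{w_c^2(2\cosh w_c-1)}{4\sinh^2w_c}\approx0.497 . \tag{16}
$$
In terms of the sample parameters, $B<B_c$ means $\beta\lesssim0.26/(k^2\ell d)^2$.

The correlation length $\xi$ is a different scale from $R_s$. It is defined by setting $d/(\varepsilon\xi)$ equal to the distance from the real $q$ axis to the nearest singularity of Eq. (13). That singularity is a zero of $\mathcal D$ or one of the branch points $q=\pm2i\sqrt\lambda$.

*For $B>B_c$, $\xi$ is finite at every $t$. For $B<B_c$, $\mathcal D$ takes negative values precisely in one window $\lambda_-<\lambda<\lambda_+$, bounded by the two roots of $b(\lambda)=B$.* On approaching an edge with $q_*>0$, the zeros of $\mathcal D$ are $q\simeq q_*\pm i\,\mathrm{const}\sqrt{B-b(\lambda)}$. Since $b'(\lambda_\pm)\ne0$,
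$$
\xi\propto|t-t(\lambda_\pm)|^{-1/2}, \tag{17}
$$
while $R_s$ stays finite. This always happens at $\lambda_-$, and at both edges if $B>b(5/6)=5/36$.

The mechanism is of Turing type [16]. A bright region has a larger return probability, hence a smaller $D$ and less surface loss. Saturation opposes this. At large $q$ the saturation term in $\mathcal E$ falls as $q^{-2}$, but the interference term falls only as $q^{-2}\ln q$. Interference can therefore prevail at a finite wavelength even when saturation dominates at $q=0$.

## 5. Stationary Lasing Spots

Let $B<B_c$, choose $\lambda\in(\lambda_-,\lambda_+)$ with $\lambda^2-\lambda+B\ne0$, and let $t$ be given by Eq. (12). By strict convexity in $y$, the largest zero $q_+$ of $\mathcal D$ is simple, and $\mathcal D>0$ beyond it. Since $\mathcal E(0)\neq0$, Eq. (8) has a constant solution $\lambda_a=\lambda+O(\delta_a)$.

Take three unit vectors $e_i$ at angles of $120^\circ$ and put $\Theta(X)=\sum_i\cos(e_i\cdot X)$. We look for a solution
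$$
V(X)=\lambda_a-s\,(\Theta+\Xi)(qX),
$$
where $\Xi$ is continuous, has the periods and the sixfold symmetry of $\Theta$, and is orthogonal to $\Theta$. After division by $s$, Eq. (8) reads
$$
\mathcal E(q|\nabla|)(\Theta+\Xi)=\mathcal N(\Xi,q). \tag{18}
$$
For $\|\Xi\|_\infty\le1$, both $\mathcal N$ and its Lipschitz constant in $\Xi$ are $O(|s|+\delta_a)$. Moreover $\mathcal N$ is continuous in $q$, because a change of period is a locally uniform change of $V$.

The operator in Eq. (18) is the identity plus a convolution with an integrable kernel. That convolution is compact on continuous periodic functions and norm-continuous in $q$. The wavenumbers in $\Xi(qX)$ are $0$ or at least $\sqrt3\,q$, and for $q$ near $q_+$ the multiplier vanishes at none of them. The component of Eq. (18) orthogonal to $\Theta$ is therefore solved by contraction, with $\Xi=O(|s|+\delta_a)$ continuous in $q$.

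The component along $\Theta$ is a scalar equation $\mathcal E(q)=O(|s|+\delta_a)$ with a continuous right side. Since $q_+$ is a simple zero, the intermediate value theorem gives a root $q=q_++O(|s|+\delta_a)$. This is the usual construction for bifurcation from a simple eigenvalue [17], with the lattice constant as the parameter.

*Thus, at every such point of the window and for all sufficiently small $a$ and $s\ne0$, the full equations (1)–(3) have a non-uniform stationary state*
$$
n=\frac{8}{\pi a\lambda}\Big\{\Big[1+\frac{s}{\lambda+q_+^2}\sum_{i=1}^3\cos(\varepsilon q\,e_i\cdot x)\Big]\sin\pi z+O(s^2+\delta_a)\Big\}. \tag{19}
$$
For $s\gg\delta_a$ this is a hexagonal lattice of bright spots. The allowed range of $s$ does not depend on $a$, so the contrast survives as $a\to0$. The wavelength $2\pi d/(\varepsilon q_+)$ tends to $R_s$ at the edges of the window.

Isolated spots exist for every $B$. Let $\lambda$ be large, so that the uniform state is below threshold, and put $V=\lambda[1-Y(\sqrt\lambda X)]$. Here $Y$ belongs to the space $\mathcal C$ of radial continuous functions that vanish at infinity. By scaling and Eq. (12), Eq. (7) becomes
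$$
Y=\lambda^{-1}W[1-Y]-B\lambda^{-2}\big(N[1-Y]-1\big). \tag{20}
$$
Let $u_0$ be the Townes profile, the positive decaying radial solution of $-\Delta u_0+u_0=u_0^3$ in the plane. It is known that $-\Delta+1-3u_0^2$ has no radial zero mode in $L^2$ [18]. The same profile describes optimal fluctuations in band tails [19].

For $Y$ near $u_0^2$, the operator $-\Delta+1-Y$ has a simple, isolated lowest eigenvalue $E(Y)$, with $E(u_0^2)=0$. The eigenvalue and the normalized eigenfunction $\psi(Y)$ are analytic in $Y$. Separating this pole from the resolvent gives
$$
W[1-Y]=\frac{4\pi\psi^2}{E}+W_r,\qquad N[1-Y]-1=G_{1-Y}Y=\frac{\psi\langle\psi,Y\rangle}E+N_r ,
$$
where $W_r$ and $N_r$ are analytic maps into $\mathcal C$. With the additional unknown $\omega=\lambda E$, Eq. (20) is equivalent to
$$
Y-\frac{4\pi\psi(Y)^2}\omega=O(\lambda^{-1}),\qquad E(Y)=\frac\omega\lambda . \tag{21}
$$
This system is analytic in $Y$, $\omega$ and $1/\lambda$. At $1/\lambda=0$ it is solved by $Y=u_0^2$ and $\omega=4\pi/\int u_0^2$.

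Its linearization there is the identity plus a compact operator on $\mathcal C\times\mathbb R$. To find the kernel, set $u=\sqrt{4\pi/\omega}\,\psi$. A zero mode has $\delta E=0$ and $\delta Y=2u_0\delta u$, so the eigenvalue equation gives $(-\Delta+1-3u_0^2)\delta u=0$. Hence $\delta u=0$, and then $\delta Y=0$ and $\delta\omega=0$. The implicit function theorem now solves Eq. (21) for all large $\lambda$. The solution is causal, because $-\Delta+V\ge\omega>0$.

Eliminating $\omega$ shows that the derivative of $\mathcal F$ at this solution is invertible on $\mathcal C$. On $\mathbb R\oplus\mathcal C$ the derivative is block triangular, and the additional diagonal entry is $\mathcal E(0)>0$. The map $R_a$ preserves $\mathbb R\oplus\mathcal C$: it commutes with rotations, and translates of $V$ to infinity converge locally uniformly to a constant. The solution therefore continues to a solution of Eq. (8).

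*Thus, for every $B$, every sufficiently large $\lambda$, and then all sufficiently small $a$, the full equations have a stationary state with a single radial spot,*
$$
n=\frac{2}{\pi^2a}\Big\{\Big(\int u_0^3\,d^2X\Big)\,u_0(\varepsilon\sqrt\lambda\,x)\sin\pi z+O(\lambda^{-1})+O_\lambda(\delta_a)\Big\}. \tag{22}
$$
Its peak exceeds the background $8/(\pi a\lambda)$ by a factor of order $\lambda$. Its radius $d/(\varepsilon\sqrt\lambda)$ is distinct from $R_s$ and grows as the threshold is approached from below.

## 6. Conclusion

Self-interference changes the transport theory of a random laser slab qualitatively. Without it the stationary state is unique and laterally uniform. With it, causality forbids a uniform lasing state at arbitrarily strong pumping. Near threshold the diffusion pole is replaced by the response function (13), which selects a spot size that decreases with the intensity and saturates at the value (15). Below the critical saturation parameter (16) the correlation length diverges at a finite wavenumber. The spots themselves appear as the solutions (19) and (22) of the homogeneously pumped, three-dimensional equations.

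These results are proved for the model (1)–(3), which is itself an approximation to the wave problem. It omits dephasing and the resonant and gain-induced corrections to $D_0$ kept in Refs. [7,8]. Diagrams beyond the self-consistent ones need not be small for $\lambda\lesssim1$. A non-uniform solution of averaged equations should be read as a broken symmetry in the mean-field sense. The decrease of $R_s$ follows the observed trend [2], but our limit has $R_s\gg d$ and small $\beta$, so we claim no quantitative description of the micrometre spots in powders. The dynamical stability of the spot states remains open, and deciding it requires a self-consistent theory with time-dependent gain.
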